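# The sharp loss of mean oscillation for the two-dimensional Euler equations

Claude

*Autonomous unpublished manuscript*

**Abstract.** We construct a compactly supported vorticity in BMO whose unique Euler evolution has, at every positive time, mean oscillation of order $\log(1/r)$ along a sequence of scales $r\to0$. Thus the Cauchy problem has no solution in BMO, and the logarithmic loss proved by Chen, Miao and Zheng for such data is optimal. More generally, a doubling modulus of mean oscillation is propagated if and only if it satisfies the Dini condition.

## 1. Introduction

Consider the Euler equations
$$\partial_tu+u\cdot\nabla u+\nabla P=0,\qquad \operatorname{div}u=0\quad\text{on }\mathbb R^2,$$
with $\omega=\operatorname{curl}u$, $u=K*\omega$ and $K(\mathbf x)=\mathbf x^\perp/(2\pi|\mathbf x|^2)$. Put
$$\operatorname{osc}(f,r)=\sup_{B\text{ of radius }r}\frac1{|B|}\int_B|f-f_B|,$$
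where $f_B$ is the mean of $f$ on the ball $B$. Then $\|f\|_{BMO}=\sup_r\operatorname{osc}(f,r)$.

### Previous results

Vishik [V] proved uniqueness of solutions whose vorticity stays bounded in $L^p\cap BMO$, $1<p<2$. Taniuchi [T] constructed global solutions for bmo data, without persistence of regularity. Bernicot–Keraani [BK] and Bernicot–Hmidi [BH] obtained persistence under additional hypotheses on the data.

Chen, Miao and Zheng [CMZ] studied the spaces $L^\alpha bmo$, in which $\operatorname{osc}(\omega_0,r)\lesssim|\log r|^{-\alpha}$. They proved persistence for $\alpha>1$. For $0\le\alpha<1$ they constructed solutions with $\operatorname{osc}(\omega(t),r)\lesssim|\log r|^{1-\alpha}$, and asked whether this loss is optimal. For $\alpha=1$, Bernicot, Elgindi and Keraani [BEK] proved propagation with an arbitrarily small loss in the exponent.

The best negative result known to us is the recent theorem of Shikh Khalil [SK]: data of arbitrarily small BMO norm can become arbitrarily large in BMO in arbitrarily short time. His solutions are Hölder continuous, so each of them remains in BMO. He notes that existence in BMO is not known.

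### New results

Call a distributional solution $u\in C_w([0,\infty);L^2)$ *admissible* if $\|u(t)\|_2\le\|u(0)\|_2$ for all $t$. This includes all weak solutions in $L^\infty_tH^1_x$, since these conserve energy.

**Theorem 1.** *There is a compactly supported $\omega_0$, smooth away from the origin and of arbitrarily small BMO norm, with the following properties. There is exactly one admissible solution with $u(0)=K*\omega_0$, and for every $t>0$,*
$$0<\limsup_{r\to0}\frac{\operatorname{osc}(\omega(t),r)}{\log(1/r)}<\infty .$$

So existence in BMO fails, and the question of [CMZ] has a positive answer for bmo.

A *weight* is a nonincreasing $\phi:[0,\infty)\to(0,1]$ with $\phi(0)=1$ and $\phi(2s+1)\ge c\,\phi(s)$. In particular $\phi(s)\ge c(1+s)^{-C}$. Following Spanne [S], put
$$\|f\|_\phi=\sup_{r>0}\frac{\operatorname{osc}(f,r)}{\phi(\log^+(1/r))},\qquad \Phi(L)=\int_0^L\phi(s)\,ds .$$

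**Theorem 2.** *Let $\phi$ be a weight.*

1. *If $\Phi(\infty)<\infty$, every compactly supported $\omega_0$ with $\|\omega_0\|_\phi<\infty$ is bounded, and for its Yudovich solution $\|\omega(t)\|_\phi$ is bounded on bounded time intervals.*
2. *If $\Phi(\infty)=\infty$, there is a compactly supported $\omega_0$, smooth away from the origin and with $\|\omega_0\|_\phi$ arbitrarily small, that has exactly one admissible solution. For every $t>0$ this solution satisfies*
$$\limsup_{r\to0}\frac{\operatorname{osc}(\omega(t),r)}{\phi(\log\frac1r)\,\Phi(\log\frac1r)}>0 .$$
*In particular $\|\omega(t)\|_\phi=\infty$ for every $t>0$.*

Thus $L^\alpha bmo$ is propagated exactly when $\alpha>1$. Our lower bound is $|\log r|^{1-2\alpha}$ for $\alpha<1$ and $\log|\log r|/|\log r|$ for $\alpha=1$. Taking $0<\alpha<1/2$ gives VMO data that leave BMO instantly. For $0<\alpha\le1$ the lower bound does not match the known upper bounds, and we do not determine the exact size of the loss there.

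### Method

We adapt the construction by which Chalmoukis and Daskalogiannis [CD, §3] characterized the semigroups for which Sarason's theorem holds. They add logarithmic building blocks at widely separated scales and divide each block by its own amplification factor. They control the sum through a recursion $N_k\le\max(N_{k-1}+C2^{-k},C)$.

In our setting the amplification comes from a hyperbolic flow. The map $\operatorname{diag}(e^s,e^{-s})$ carries the BMO function $\log^+(1/|x_1|)\sin x_2$ to a function with mean oscillation of order $s$ at scale $e^{-s}$. We generate the strain with a smoothed Bahouri–Chemin vorticity [BC]. Inserting a small-scale perturbation into a large deformation is the strategy of Bourgain and Li [BL].

To reach the sharp rate, the height of the logarithmic ridge must be comparable to the strain, so the ridge is not a passive scalar. Our main new estimate, in Section 3, controls its self-interaction uniformly in the amount of stretching. It uses a Lagrangian expansion in the Wiener algebra (compare [FZ]).

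## 2. Standard facts

Constants $C,c$ depend only on $\phi$ unless stated otherwise. We write $B_r=B(0,r)$. *Odd-odd* means odd in each coordinate.

**(F1)** A mean-zero $\omega_0\in C_c^\infty$ generates a global smooth solution of finite energy, whose vorticity is transported by the flow. Odd-odd symmetry is preserved, and in that case the flow preserves the axes and quadrants [MB].

**(F2)** If $\|\omega\|_1+\|\omega\|_\infty\le C\eta$ and $u=K*\omega$, then [MB]
$$|u(\mathbf x)-u(\mathbf x')|\le C\eta|\mathbf x-\mathbf x'|\Big(1+\log^+\frac1{|\mathbf x-\mathbf x'|}\Big),\qquad \|\nabla u\|_\infty\le C\eta\log\Big(e+\frac{\|\nabla\omega\|_\infty}\eta\Big).$$

**(F3)** If $u$ is admissible and $u'\in C^1_tH^3_x$ solves the Euler equations with force $R$, then
$$\|u(t)-u'(t)\|_2\le e^{\int_0^t\|\nabla u'\|_\infty}\Big(\|u(0)-u'(0)\|_2+\int_0^t\|R\|_2\Big).$$
This is the relative energy estimate, obtained by testing the equation for $u$ with $u'$; see [W].

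**(F4)** By the John–Nirenberg inequality, a ball $B$ of radius $r$ satisfies
$$\Big(\frac1{|B|}\int_B|f-f_B|^p\Big)^{1/p}\le Cp\sup_{r'\le2r}\operatorname{osc}(f,r').$$
If $\operatorname{supp}f\subset B_r$, then $\|f\|_p\le Cp\,r^{2/p}\|f\|_{BMO}$. Also, BMO is invariant under bi-Lipschitz changes of variables.

## 3. A logarithmic ridge in a strong strain

In this section points are written $(x,y)$ and all constants are absolute. The variable $\tau$ will run backwards in physical time.

**Proposition 3.** *There are $\epsilon_0,C_0>0$ with the following property. Let $n\ge1$, $0<\delta\le\epsilon_0/n$ and $M\ge e^{C_0n}$, and let $\lambda:[0,n]\to[-1,1]$ be smooth. There is an odd-odd $\tilde\psi\in C^1([0,n];C^\infty)$, supported in $[-M,M]^2$, such that $\tilde v=\nabla^\perp\tilde\psi$ and $\tilde w=\Delta\tilde\psi$ satisfy:*

- **(a)** $\tilde w_\tau-2x\tilde w_x+\lambda\tilde v\cdot\nabla\tilde w=\partial_xJ$, *with* $\|J(\tau)\|_2\le e^{Cn}M^{-1/2}$;
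- **(b)** $|\nabla\tilde v|\le C$ *and* $|\nabla\tilde w|\le e^{Cn}$;
- **(c)** $\tilde w(n)$ *vanishes near the origin, and* $\|\tilde w(n)\|_{BMO}\le C\delta+e^{Cn}/M$;
- **(d)** $\tilde w\ge\delta(n-\tau)$ *when* $|x-2e^{2(n-\tau)}|\le\frac14$ *and* $1\le y\le2$.

### 3.1. A majorant lemma

For power series in $z$, the symbol $\ll$ denotes coefficientwise inequality.

**Lemma 4.** *Let $F(\tau,z)$ and $Y(\tau,z)$ be power series in $z$ without constant term, whose coefficients are nonnegative, continuous and nondecreasing in $\tau\in[0,n]$. Suppose that the coefficients of $Y$ are $C^1$, that $Y(0,\cdot)=0$ and $Y\ll F$, and that*
$$F\ll C\Big(ze^{2F}+F^2+\int_0^\tau zF_z\,Y_\tau\,ds\Big).$$
*Then the $q$-th coefficient of $F$ is at most $C_*^q$, where $C_*$ depends only on $C$.*

*Proof.* Put $H=zF_z$, so that $F\ll H$, and put $G=z+\int_0^\tau zH_zY_\tau\,ds$. Apply $z\partial_z$ to the hypothesis. Monotonicity gives $\int_0^\tau H\,(zY_z)_\tau\,ds\ll H^2$, so
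$$H\ll C(Ge^{4H}+3H^2).$$
Let $\Theta(g)$ be the analytic solution of $\Theta=C(ge^{4\Theta}+3\Theta^2)$ with $\Theta(0)=0$. Its coefficients are nonnegative, and induction on the degree gives $H\ll\Theta(G)$. Hence
$$F\ll\Theta(G),\qquad zY_z\ll\Theta(G),\qquad G_\tau\ll\Theta'(G)\,zG_z\,Y_\tau .$$
These three inequalities remain true when $F,G,Y$ are truncated at a common degree. We truncate, so that all three are polynomials.

Choose $z_0>0$ so small that $2z_0$ lies inside the disc of convergence of $\Theta$ and $\mu\Theta(z_0)\le\frac14$, where $\mu=\Theta'(2z_0)$. Solve
$$z'=-\mu z\,Y_\tau(\tau,z),\qquad z(0)=z_0 .$$
Along this curve $G$ is nonincreasing as long as $G\le2z_0$. Therefore $G\le z_0$ throughout, and $Y\le zY_z\le1/(4\mu)$. It follows that
$$\frac d{d\tau}Y(\tau,z(\tau))=(1-\mu zY_z)Y_\tau\ge\tfrac12Y_\tau .$$
Thus $\log(z_0/z(\tau))=\mu\int_0^\tau Y_\tau\,ds\le2\mu Y\le\frac12$. So $z(\tau)\ge z_0/2$, and $F(\tau,z_0/2)\le\Theta(z_0)$ for every truncation. ∎

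### 3.2. The periodic problem

We first solve
$$w_\tau-2xw_x+\lambda v\cdot\nabla w=0,\qquad v=\nabla^\perp\psi,\quad w=\Delta\psi, \tag{1}$$
with $2\pi$-periodicity in $y$ and $w(0)=\ell(x)\sin y$. We use coordinates $(\xi,y)$, where $\xi$ is the initial abscissa of the particle. We write its current abscissa as $x=e^{-2\tau}\xi+p(\tau,\xi,y)$ and its initial ordinate as $y+b(\tau,\xi,y)$.

Let $D=e^{2\tau}\partial_\xi$. For a function $\Psi(\tau,\xi,y)$, define $b,p$ by
$$b_\tau=-\lambda D\Psi,\qquad p_\tau+2p=-\lambda\Psi_y,\qquad b=p=0\ \text{ at }\tau=0. \tag{2}$$
Then $b_y=Dp$, because both have $\tau$-derivative $-\lambda D\Psi_y$. Put
$$a=b_y,\quad\kappa=p_y,\quad V_2=\frac{D\Psi}{1+a},\quad V_1=-\Psi_y+\kappa V_2,\quad W=\ell(\xi)\sin(y+b).$$
Since $D\kappa=a_y$, we have the identity
$$DV_1+\partial_yV_2=\kappa DV_2-a\,\partial_yV_2 . \tag{3}$$
We impose the equation
$$DV_2-\partial_yV_1=(1+a)W-\kappa DV_1+a\,\partial_yV_1 . \tag{4}$$

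Suppose that (2) and (4) hold with $|a|\le\frac12$, and set $\psi(\tau,x,y)=\Psi(\tau,\xi,y)$. The physical derivatives are $\partial_x=(1+a)^{-1}D$ and $\partial_y-\kappa\partial_x$. So $v=V$, and (4) says that $w=W$. By (2),
$$\partial_\tau(e^{-2\tau}\xi+p)+\lambda V_2\kappa=-2x+\lambda V_1,\qquad b_\tau+\lambda V_2(1+a)=0 .$$
These identities say that $\xi$ and $y+b$ are constant along the vector field $(-2x,0)+\lambda v$. Hence (1) holds.

Now expand all quantities formally in terms $f_q$ homogeneous of degree $q\ge1$ in $\ell$. In degree $q$, equation (4) expresses $(D^2+\partial_y^2)\Psi_q$ through $\ell$ and terms of lower degree. By induction:

- $\Psi,b,\kappa,V_2,W$ are odd in $y$, and $p,a,V_1$ are even in $y$;
- terms of degree $q$ contain only modes $e^{ijy}$ with $|j|\le q$.

In particular, $\Psi_q$ is obtained by applying the multiplier $-(e^{4\tau}k^2+j^2)^{-1}$, with $j\ne0$. Writing $\ell=\int\hat\ell(k)e^{ik\xi}dk$, each term has the form
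$$f_q=\sum_{|j|\le q}\int m^f_{q,j}(\tau,k_1,\dots,k_q)\,e^{i(k_1+\dots+k_q)\xi+ijy}\prod_{\nu=1}^q\hat\ell(k_\nu)\,dk_\nu, \tag{5}$$
with symmetric symbols that do not depend on $\ell$.

**Lemma 5.** *For $f\in\{b,p,\Psi,W,V_i,DV_i\}$ we have $|m^f_{q,j}|\le C^q$, uniformly in $n,\tau,\lambda$ and the frequencies.*

*Proof.* First let $\ell=\sum c_ke^{ik\xi}$ be a finite sum with real frequencies and $\sum|c_k|\le1$. Then each $f_q=\sum f_{qkj}(\tau)e^{ik\xi+ijy}$ is a finite sum. Define
$$[f]=\sum_{q,k,j}z^q\sup_{s\le\tau}|f_{qkj}(s)|,\qquad\langle f\rangle=\sum_{q,k,j}z^q\int_0^\tau|f_{qkj}(s)|\,ds .$$
These satisfy
$$[fg]\ll[f][g],\qquad \langle fg\rangle\ll\int_0^\tau[f]\,\langle g\rangle_\tau\,ds\ll[f]\langle g\rangle,\qquad[f_y]\ll z[f]_z .$$
Moreover, each coefficient of $f$ with $j\ne0$ is dominated by the corresponding coefficient of $f_y$. Put
$$E=\sum_{i=1}^2\big([DV_i]+[\partial_yV_i]\big),\qquad P=[a]+[\kappa],$$
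$$Y=\langle\partial_yV_2\rangle,\qquad Q=\langle\partial_y(aV_2)\rangle+\langle\partial_y(\kappa V_2)\rangle .$$

For a single Fourier mode, each entry of the gradient is bounded by $|\mathrm{div}|+|\mathrm{curl}|$. Also $[W]\ll ze^{[b]}\ll ze^P$. So (3) and (4) give
$$E\ll4\big(z(1+P)e^P+PE\big). \tag{6}$$
Since $V_2$ is odd in $y$, the product rule gives
$$Q\ll PY+\int_0^\tau zP_zY_\tau\,ds. \tag{7}$$

The key step uses two expressions for $Z=D\Psi_y$:
$$Z=\partial_yV_2+\partial_y(aV_2)=-DV_1+D(\kappa V_2).$$
Fix a mode $(k,j)$. We may assume $j\ne0$, since $Z$ has no other modes. Let $\gamma(s)=e^{2s}|k|/|j|$.

- When $\gamma>1$, use the first expression. The coefficient of $\partial_yV_2$ has modulus $\gamma^{-1}$ times that of $DV_2$, and $\int_{\{\gamma>1\}}\gamma^{-1}ds\le\frac12$.
- When $\gamma\le1$, use the second. The coefficient of $DV_1$ has modulus $\gamma$ times that of $\partial_yV_1$, and $\int_{\{\gamma\le1\}}\gamma\,ds\le\frac12$. The coefficient of $D(\kappa V_2)$ is dominated by that of $\partial_y(\kappa V_2)$.

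Hence $\langle Z\rangle\ll E+Q$, and so $Y\ll E+2Q$. By (2),
$$a_\tau=-\lambda Z,\qquad\kappa_\tau+2\kappa=\lambda\partial_yV_1-\lambda\partial_y(\kappa V_2),$$
so $[a]\ll E+Q$ and $[\kappa]\ll E+Q$. Thus $F=E+P+Y$ satisfies $F\ll4E+4Q$. By (6) and (7), Lemma 4 applies to $F$ and $Y$.

The other series are controlled by $F$. Since $b,p,V_2,\Psi,\Psi_y$ have no mode with $j=0$,
$$[b],[p]\ll P,\qquad[V_2]\ll E,\qquad[\Psi]\ll[\Psi_y]\ll E+PE,\qquad[V_1]\ll E+2PE .$$
So $\sum_{k,j}|f_{qkj}|\le C^q$ for every listed $f$.

Finally take $\ell=q^{-1}\sum_{\nu=1}^q\varepsilon_\nu e^{ik_\nu\xi}$, multiply $f_q$ by $\varepsilon_1\cdots\varepsilon_q$, and average over the signs $\varepsilon_\nu=\pm1$. This gives $q!\,q^{-q}|m^f_{q,j}|\le C^q$, and $q^q/q!\le e^q$. ∎

### 3.3. Proof of Proposition 3

**The building block.** Fix an even $\chi\in C_c^\infty(-1,1)$ with $0\le\chi\le1$ and $\chi=1$ on $[-\frac12,\frac12]$. Define a truncated logarithm and an odd combination of its translates by
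$$\Lambda(\xi)=\int_0^{2n}\chi(e^{-s}\xi)\,ds,\qquad\ell(\xi)=\delta\big(\Lambda(\xi-2e^{2n})-\Lambda(\xi+2e^{2n})\big).$$
From $\hat\Lambda(k)=\int_0^{2n}e^s\hat\chi(e^sk)\,ds$ we get
$$\|\hat\ell\|_1\le C\delta n\le C\epsilon_0,\qquad\|k^m\hat\ell\|_1\le C_m\delta\quad(m\ge1),\qquad|k\hat\ell(k)|\le C\delta. \tag{8}$$

Use the profile $\theta\ell$, $0\le\theta\le1$, in (5). If $\epsilon_0$ is small, Lemma 5 and (8) show that the series converge together with all derivatives in $(\theta,\xi,y)$, since a derivative costs only a power of $q$. Each such derivative of the sums is $O(\epsilon_0)$, with a constant depending on its order. Fix $\epsilon_0$ so that $|b|,|p|,|a|,|\kappa|\le\frac1{10}$.

We obtain real odd-odd solutions $\psi^\theta,v^\theta,w^\theta$ of (1). Here $\psi^\theta$ is bounded, $\psi^0=0$, and $|\nabla v^\theta|\le C$.

The function $w^\theta$ is supported in $|x|\le4e^{2n}$. Its derivatives in $(\theta,x,y)$ of any fixed order are $O(e^{Cn})$, and by (1) so are those of $w^\theta_\tau$. The $j$-th Fourier mode of $\psi^\theta$ is the convolution of that of $w^\theta$ with $-e^{-|j||x|}/(2|j|)$. Hence all derivatives of $\psi^\theta$ and $\psi^\theta_\tau$ in $(\theta,x,y)$ of order at most $3$ are $O(e^{Cn}(1+|x|)^{-5})$.

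**Localization.** Set
$$\tilde\psi(\tau,x,y)=\chi(x/M)\,\psi^{\chi(y/M)}(\tau,x,y).$$
Consider a spatial derivative of $\tilde\psi$ or $\tilde\psi_\tau$ of order at most $3$. It differs from the same derivative of $\psi^\theta$ or $\psi^\theta_\tau$, evaluated at $\theta=\chi(y/M)$, by
$$O\big(e^{Cn}M^{-1}(1+|x|)^{-4}\big). \tag{9}$$
This proves (b) when $C_0$ is large.

It also shows that the left side of (a) is $O(e^{Cn}M^{-1}(1+|x|)^{-3})$. That expression is odd in $x$ and supported in $[-M,M]^2$. Its primitive $J$ in $x$ is therefore $O(e^{Cn}M^{-1}(1+|x|)^{-2})$ and supported in the same square. This proves (a).

**Proof of (d).** Near the rectangle in (d) we have $\tilde w=w^1$. On the rectangle, $|\xi-2e^{2n}|\le e^{2\tau}/2$, so $\ell(\xi)\ge2\delta(n-\tau)$. Also $\sin(y+b)\ge\frac12$ there.

**Proof of (c).** Near the origin $\tilde w(n)=w^1(n)$, which vanishes for $|x|<\frac9{10}$. Put
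$$\Omega(\sigma,y)=W^{\chi(y/M)}(n,e^{2n}\sigma,y).$$
The map $(\sigma,y)\mapsto(\sigma+p^{\chi(y/M)}(n,e^{2n}\sigma,y),\,y)$ is bi-Lipschitz with absolute constants. By (9), it suffices to show that $\|\Omega\|_{BMO}\le C\delta$.

By (8), the $q$-fold convolution of $|\hat\ell|$ satisfies
$$|k|\,|\hat\ell|^{*q}(k)\le Cq\,\delta\,(C\epsilon_0)^{q-1}.$$
Let $g$ be $\Omega(\cdot,y)$ or $\Omega_y(\cdot,y)$. By (5) and Lemma 5, $|\hat g(k)|\le C\delta/|k|$; note that this bound is invariant under dilations. Plancherel's theorem gives
$$\|g(\cdot+h)-g\|_2\le C\delta|h|^{1/2}. \tag{10}$$
Since $g$ is supported in $[-3,3]$, taking $h=7$ gives $\|g\|_2\le C\delta$.

Consider a square of side $r$. If $r>1$, the mean of $|\Omega|$ on it is at most $C\delta$. If $r\le1$, the mean of $|\Omega(\sigma,y)-\Omega(\sigma',y)|$ is at most $C\delta$ by (10). The mean of $|\Omega(\sigma',y)-\Omega(\sigma',y')|$ is at most $r^{1/2}\sup_y\|\Omega_y(\cdot,y)\|_2\le C\delta$. This proves (c). ∎

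## 4. A source of strain

In Sections 4 and 5 we assume $\Phi(\infty)=\infty$. Let $\mathcal D$ be the set of odd-odd functions in $C_c^\infty(B_1\setminus\{0\})$.

**Lemma 6.** *Let $f\in\mathcal D$, $T\ge1$ and $r_0>0$. For all sufficiently large $L$ there is $g\in\mathcal D$, supported in $B_{r_0}$ and with $\|g\|_\phi\le C$, such that the solution $\bar u,\bar\omega$ with initial vorticity $f+g$ satisfies, for $0\le t\le T$,*
$$\bar\omega=0\text{ in }B_{e^{-2L}},\qquad\|\nabla\bar u\|_\infty\le CL/T,$$
$$\nabla\bar u(t,0)=\operatorname{diag}(S(t),-S(t)),\qquad c\,\Phi(L)/T\le S(t)\le C\,\Phi(L)/T .$$
*The constants do not depend on $f,T,r_0$.*

*Proof.* Let $\eta=c_0/T$ with $c_0$ a small absolute constant. The number $L_0$ will be fixed below, independently of $L$. Choose a smooth $\zeta$ supported in $[L_0,L]$, with $0\le\zeta\le\phi$, $|\zeta'|\le C$, and $\zeta\ge c\phi$ on $[L_0+1,L-1]$. Let $\vartheta$ be smooth, odd, nondecreasing and equal to $1$ on $[1,\infty)$. Put
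$$g(\mathbf x)=\eta\,\zeta\big(\log\tfrac1{|\mathbf x|}\big)\,\vartheta\big(x_1/|\mathbf x|^5\big)\,\vartheta\big(x_2/|\mathbf x|^5\big).$$
Then $|\nabla g|\le C\eta|\mathbf x|^{-5}$. If a ball of radius $r\le1$ meets $B_{r^{1/10}}$, then $|g|\le C\phi(\log\frac1r)$ on it. Otherwise the oscillation of $g$ on it is at most $Cr^{1/2}$. Hence $\|g\|_\phi\le C$.

Let $X_t$ be the flow of $\bar u$. Let $\omega_f,\omega_g$ be the transports of $f,g$, with velocities $u_f,u_g$. Constants $C_f$ may depend on $f$ and $T$, but not on $L_0$ or $L$.

By (F2), the flow maps and their inverses are locally Hölder continuous, uniformly in $L_0$ and $L$. They fix the origin. So there is $d=d(f,T)>0$ such that $\omega_f=0$ in $B_{3d}$ and, for large $L_0$, $\operatorname{supp}\omega_g\subset B_d$. Thus $|\nabla u_f|\le C_f$ in $B_{2d}$, and $|\nabla u_g|\le C_f$ outside $B_{2d}$.

Let $N(t)=\log(e+\|\nabla\omega_g\|_\infty/\eta)$. The transport equation and (F2) give
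$$N(t)\le CL+\int_0^t(C_f+C\eta N)\,ds.$$
So $N\le CL$ for large $L$, and $\|\nabla u_g\|_\infty\le CL/T$. The same argument for $\omega_f$ gives $\|\nabla u_f\|_\infty\le C_f$. This proves the bound on $\nabla\bar u$.

If two trajectories in $B_{2d}$ are at distance $e^{-s(t)}\le1$, then (F2) gives $|s'|\le C_f+C\eta(1+s)$. For small $c_0$, this is at most $s/(2T)$ once $s$ is large. Hence there is $r_1=r_1(f,T)\le\frac14$ such that
$$|\mathbf x-\mathbf x'|^2\le|X_t\mathbf x-X_t\mathbf x'|\le|\mathbf x-\mathbf x'|^{1/2} \tag{11}$$
whenever both points, or both images, lie in $B_{r_1}$. Fix a large $L_0$ with $e^{-L_0}<\min(r_0,r_1)$.

By (11), $\omega_g$ vanishes in $B_{e^{-2L}}$, and $|\omega_g(t,\mathbf y)|\le C\eta\,\phi(\log\frac1{|\mathbf y|})$. By (F1), $y_1y_2\,\omega_g\ge0$.

Suppose that $y_1,y_2\ge|\mathbf y|/2$ and $2L_0+2\le\log\frac1{|\mathbf y|}\le\frac{L-1}2$. Then $\mathbf x=X_t^{-1}\mathbf y$ satisfies $\log\frac1{|\mathbf x|}\in[L_0+1,L-1]$. Apply (11) to $\mathbf x$ and its projections on the invariant axes. This gives
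$$x_1,x_2\ge|\mathbf y|^2/4\ge|\mathbf x|^4/4\ge|\mathbf x|^5 .$$
Therefore $\omega_g(t,\mathbf y)\ge c\eta\,\phi(\log\frac1{|\mathbf y|})$.

By symmetry $\nabla\bar u(t,0)$ is diagonal, and the Biot–Savart law gives
$$S(t)=\frac1\pi\int\frac{y_1y_2}{|\mathbf y|^4}\,\omega_g(t,\mathbf y)\,d\mathbf y+O(C_f).$$
Since $\Phi$ is concave and unbounded, this is comparable to $\eta\Phi(L)$ for large $L$. ∎

## 5. One step of the construction

**Proposition 7.** *Let $f\in\mathcal D$, $T\ge1$ and $0<r_0<1$. There are $h\in\mathcal D$, supported in $B_{r_0}$ with $\|h\|_\phi\le C$, and $\varepsilon>0$ with the following property. Let $u$ be an admissible solution with locally integrable vorticity and $\|u(0)-K*(f+h)\|_2\le\varepsilon$. Then for each $t\in[r_0,T]$ there is $r\le r_0$ with*
$$\operatorname{osc}(\omega(t),r)\ge c\,t\,T^{-2}\,\phi(\log\tfrac1r)\,\Phi(\log\tfrac1r).$$

*Proof.* Apply Lemma 6 with $L$ large, and put $U=S(t)(x_1,-x_2)$. Since $\bar u$ is harmonic in $B_{e^{-2L}}$,
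$$|\bar u-U|\le e^{3L}|\mathbf x|^2\quad\text{in }B_{e^{-3L}}. \tag{12}$$
Define
$$\tau(t)=\int_t^TS,\qquad n=\tau(0),\qquad A=\min_{[0,T]}S,\qquad\lambda(\tau(t))=-\frac A{S(t)},\qquad\delta=\frac{\epsilon_0\phi(L)}n .$$
Both $n$ and $AT$ are comparable to $\Phi(L)$. In particular $1\le n\le CL$. The factor $1/n$ in $\delta$ divides the block by its amplification, as in [CD].

Let $M=e^{C_1L}$ and $\rho(t)=e^{\tau(t)-C_2L}$, with $C_1$ and then $C_2$ to be chosen large. Using Proposition 3, put
$$u_b=A\rho\,\tilde v(\tau,\mathbf x/\rho),\qquad\omega_b=A\,\tilde w(\tau,\mathbf x/\rho),\qquad h=g+\omega_b(0).$$
For large $C_2$, the field $u_b$ is supported in $B_{e^{-3L}}$, where $\bar\omega=0$.

**The approximate solution.** Since $\dot\tau=\dot\rho/\rho=-S$, property (a) gives
$$\partial_t\omega_b+(U+u_b)\cdot\nabla\omega_b=-AS\,(\partial_xJ)(\tau,\mathbf x/\rho).$$
Hence $u'=\bar u+u_b$ solves the Euler equations with initial velocity $K*(f+h)$ and force
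$$R=\big(0,-AS\rho\,J(\tau,\mathbf x/\rho)\big)+\omega_b\,(\bar u-U)^\perp .$$
By (a), (b), (12) and Lemma 6,
$$\int_0^T\|\nabla u'\|_\infty\le CL,\qquad\int_0^T\|R\|_2\le e^{CL}\rho(T)^2\big(M^{-1/2}+\rho(T)M^3\big).$$
Here $C$ does not depend on $C_1,C_2$. By (F3), we can choose $C_1$ and then $C_2$, both depending only on $\phi$, and finally $\varepsilon$, so that
$$\|u(t)-u'(t)\|_2\le e^{-L}\rho(T)^2\qquad(0\le t\le T). \tag{13}$$

**The initial norm.** For large $C_1$, property (c) gives $\|\omega_b(0)\|_{BMO}\le C\phi(L)$. By (b), $|\nabla\omega_b(0)|\le e^{C_3L}$ for some $C_3$. If $\log\frac1r\le2C_3L$, the first bound and the doubling of $\phi$ give $\operatorname{osc}(\omega_b(0),r)\le C\phi(\log^+\frac1r)$. For smaller $r$, the second bound gives $\operatorname{osc}(\omega_b(0),r)\le2r^{1/2}$. So $\|h\|_\phi\le C$.

**The lower bound.** Fix a smooth $\Gamma(x,y)$ that is odd in $y$ and supported in $\{|x|\le\frac14,\ 1\le|y|\le2\}$, with $y\Gamma\ge0$ and $\int|\Gamma|=1$. Put
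$$\Gamma_t(\mathbf x)=\rho^{-2}\,\Gamma\big(\mathbf x/\rho-(2e^{2(n-\tau)},0)\big).$$
By (d) and oddness,
$$\int\Gamma_t\operatorname{curl}u'\ge A\delta(n-\tau)\ge A^2\delta\,t\ge c\,t\,T^{-2}\phi(L)\Phi(L).$$
Since $\|\nabla\Gamma_t\|_2\le C\rho(T)^{-2}$, estimate (13) shows that replacing $u'$ by $u$ changes this integral by at most $Ce^{-L}$. This is negligible for $t\ge r_0$ and large $L$.

Finally, $\Gamma_t$ has mean zero and is supported in a ball of radius $r=3\rho(t)$. So $\int\Gamma_t\,\omega(t)\le C\operatorname{osc}(\omega(t),r)$. Since $L\le\log\frac1r\le C_2L$, the claim follows. ∎

## 6. Proofs of the theorems

### Proof of Theorem 2(2)

Let $(T_N)$ be a sequence of positive integers in which each one occurs infinitely often. Set $f_0=0$. Apply Proposition 7 to $(f_{N-1},T_N,r_N)$, with $r_N\le2^{-N}$ chosen below, to obtain $h_N$ and $\varepsilon_N$. Put $f_N=f_{N-1}+h_N$, and let $u_N$ be the smooth solution with initial vorticity $f_N$. Decrease $\varepsilon_N$ so that
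$$\varepsilon_N\exp\int_0^N\|\nabla u_N\|_\infty\,dt\le2^{-N}. \tag{14}$$

By (F4), $\|h_N\|_1\le Cr_N^2$ and $\|h_N\|_2\le Cr_N$. Since $h_N$ has mean zero, the Poincaré inequality gives $\|K*h_N\|_2\le Cr_N^2$. So for small $r_N$,
$$\|K*h_N\|_2\le2^{-N}\varepsilon_j\quad\text{for all }j<N. \tag{15}$$

Since $f_{N-1}$ is smooth, there is $s\in(0,1)$ with $\operatorname{osc}(f_{N-1},r)\le\phi(\log\frac1r)$ for $r\le s$. For $r>s$ we have $\operatorname{osc}(h_N,r)\le Cr_N^2/s^2$, which is at most $2^{-N}\phi(\log\frac1s)$ if $r_N$ is small. Considering the two ranges of $r$ separately gives the recursion of [CD]:
$$\|f_N\|_\phi\le\max\big(\|f_{N-1}\|_\phi+2^{-N},\ C+1\big).$$
Thus $\|f_N\|_\phi\le C+2$ for all $N$. The limit $\omega_0=\lim f_N$ exists in $L^2$ and obeys the same bound. It is smooth away from the origin, where the sum is locally finite.

By (14), (15) and (F3), $\|u_N-u_j\|_2\le2^{-j}$ on $[0,j]$ for $N>j$. So $u_N$ converges in $L^2$, locally uniformly in time, to an energy-conserving solution $u$ with $u(0)=K*\omega_0$. By (15), $\|u(0)-u_j(0)\|_2\le\varepsilon_j$. Every admissible solution with this initial velocity is therefore within $2^{-j}$ of $u_j$ on $[0,j]$, and so equals $u$.

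By (F4), conservation of the $L^p$ norms of the smooth vorticities, and weak convergence,
$$\|\omega(t)\|_p\le Cp\qquad(2\le p<\infty,\ t\ge0). \tag{16}$$

Fix $t>0$. Proposition 7 applies to $u$ at time $t$ for all large $N$ with $T_N=\lceil t\rceil$. Hence the upper limit in Theorem 2(2) is at least $c\,t/\lceil t\rceil^2$. Replacing $u(t)$ by $\epsilon u(\epsilon t)$ makes the initial norm arbitrarily small. ∎

### Proof of Theorem 1

Take $\phi\equiv1$, so that $\Phi(L)=L$. Theorem 2(2) gives everything except the upper bound. By (16) and Hölder's inequality, $\operatorname{osc}(\omega(t),r)\le Cp\,r^{-2/p}$. Choose $p=\log(1/r)$. ∎

### Proof of Theorem 2(1)

We use the John–Nirenberg argument of [CMZ]. Telescoping of averages and the mean-zero property of $\nabla K$ on circles give
$$\|f\|_\infty+\|\nabla K*f\|_\infty\le C\Big(\|f\|_1+\sum_{i\ge0}\operatorname{osc}(f,e^{-i})\Big). \tag{17}$$
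In particular $\omega_0$ is bounded.

Assume first that $\omega_0$ is smooth, and let $V(t)=\int_0^t\|\nabla u\|_\infty$. The preimage under the flow of a ball of radius $r$ has the same area and lies in a ball of radius $e^Vr$. Hölder's inequality and (F4) with $p=2+V$ give
$$\operatorname{osc}(\omega(t),r)\le C(2+V)\,\|\omega_0\|_\phi\,\phi\big((\log\tfrac1r-V-1)_+\big). \tag{18}$$
In (17), use the bound $2\|\omega_0\|_\infty$ for $i\le V+1$, and use (18) for larger $i$. Since $\sum_i\phi(i)<\infty$, we get $V'\le C'(1+V)$, where $C'$ depends only on $\phi$, $\|\omega_0\|_1$ and $\|\omega_0\|_\phi$.

So $V$ is bounded on bounded intervals. Then (18) and the inequality $\phi(s+1)\ge c\,\phi(s)$ bound $\|\omega(t)\|_\phi$. For general data, mollify. This increases neither norm, and the bound passes to the weak limit, which is the Yudovich solution. ∎
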